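\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Two-dimensional compressible Euler equations]{A Short Proof of Low Regularity Well-Posedness for Two-Dimensional Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhang's theorem that the two-dimensional compressible Euler equations are locally well-posed when the velocity and the logarithmic density lie in $H^{\frac74+}$ and the specific vorticity satisfies $w_0\in H^{\frac32}$, $\nabla w_0\in L^8$. The accompanying Strichartz estimates are included.

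We test the wave equation against a kernel concentrated near one light cone and estimate every term by its absolute value. This reduces the Strichartz estimate to an ordinary differential equation along a ray and a bound for the overlap of two annuli. Wave packets and characteristic energy estimates are not needed, and no Strichartz estimate is quoted. The proof also shows that existence, uniqueness and the Strichartz estimates hold without the condition $\nabla w_0\in L^8$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Consider an ideal gas in the plane with velocity $\bv$, density $\varrho=\e^\rho$ and pressure $p(\varrho)=\varrho^\gamma$, $\gamma\ge1$. Put $\bT=\partial_t+\bv\cdot\nabla$, and let $c=c(\rho)=\sqrt{p'(\e^\rho)}$ be the sound speed. The unknown $\bU=(\rho,\bv)$ solves
\begin{equation}\label{E}
\bT\rho=-\dv\bv,\qquad \bT\bv=-c^2\nabla\rho,\qquad \bU|_{t=0}=\bU_0=(\rho_0,\bv_0).
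\end{equation}
The energy method solves \eqref{E} in $H^s(\R^2)$ for $s>2$, see Majda \cite{M}. Below this exponent one has to use the dispersion of sound.

Irrotational flows obey a quasilinear wave equation. For such equations Bahouri--Chemin \cite{BC} and Tataru \cite{T} went below the classical exponent by proving Strichartz estimates on time intervals that shrink with the frequency. Klainerman--Rodnianski \cite{KR} improved on this by exploiting a decomposition of the curvature of the metric. Smith--Tataru \cite{ST} reached $s>\frac74$ in two dimensions and $s>2$ in three by a wave packet construction. Wang \cite{W1} reproved the three-dimensional result with vector fields.

For flows with vorticity, Luk--Speck \cite{LS} wrote \eqref{E} as a system of wave and transport equations. Rough three-dimensional solutions were constructed by Disconzi--Luo--Mazzone--Speck \cite{DLMS}, Wang \cite{W2} and Andersson--Zhang \cite{AZ}. In two dimensions, after the earlier papers \cite{Z1,Z2}, Zhang \cite{Z} obtained well-posedness for $\bU_0\in H^{\frac74+}$ when the specific vorticity satisfies $w_0\in H^{\frac32}$ and $\nabla w_0\in L^8$. This is the result that we reprove.

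\subsection{Motivation}
The argument of \cite{Z} follows \cite{ST}. It controls null hypersurfaces in fractional Sobolev spaces by characteristic energy estimates, builds wave packets on them, and uses the almost orthogonality and the overlap properties of the packets. This treats $w_0\in H^{\frac32+}$. The endpoint then takes a further induction over a sequence of regularized solutions. Three observations allow us to avoid these steps.

First, the $L^4_tL^\infty_x$ estimate in the plane does not depend on cancellation. Let $E_{t_0}$ be a flat fundamental solution with vertex at time $t_0$, localized at frequency $\lambda$ and evaluated at time $0$. Up to tails it has size $\lambda^{\frac32}t_0^{-\frac12}$ on an annulus of radius $t_0$ and width $\lambda^{-1}$. Whatever their centers, two such annuli meet in area $O(\lambda^{-\frac32}(t_0t_0')^{\frac12}|t_0-t_0'|^{-\frac12})$. Hence
\[
\int |E_{t_0}|\,|E_{t_0'}|\,dx\lesssim\lambda^{\frac32}|t_0-t_0'|^{-\frac12},
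\]
which is the bound required by the $TT^*$ argument. It survives multiplication of the kernels by arbitrary bounded functions. So the error of a parametrix on a light cone can be estimated like its main term, and the coefficient of the error needs no regularity.

Second, this coefficient measures how far the curvature of a wave front is from that of a circle. A pointwise bound for it comes from the Jacobi equation along one ray, where the only term that needs thought is the gradient of the vorticity.

Third, the specific vorticity is constant on particle paths, and a sound ray crosses these paths with speed $c$. The term in question is therefore an integral of $|\nabla w_0|$ along a curve. After mollification at scale $\lambda^{-1}$, the one-dimensional Sobolev inequality bounds it by $\lambda^\epsilon\|w_0\|_{H^{3/2}}$.

Several ingredients are borrowed. Testing against a kernel on a light cone is the Kirchhoff--Sobolev method, in the spirit of Klainerman--Rodnianski \cite{KR2}. Cones with vertices on a timelike axis appear in \cite{KR,W1}. Lemma \ref{curv} is a form of the curvature decomposition of \cite{KR,ST}, and the transversality of particle paths to sound cones is used in \cite{LS,DLMS,W2,Z}. Proposition \ref{max} is a rough version of the $L^2$ bound for the circular maximal function of Kolasa--Wolff \cite{KW}, proved by C\'ordoba's method \cite{C}. Its geometric content is related to the overlap estimate of \cite{ST}. The short time intervals come from \cite{BC,T}, and the commutator argument in Section \ref{s:dy} follows \cite{ST}. Our contribution is to combine these so that pointwise information on the cones is enough.

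\subsection{Notations}
\begin{itemize}
\item We write $d=(\partial_t,\nabla)$ and $\|\cdot\|_q$ for the norm of $L^q(\R^2)$. In $L^qL^{q'}$ and $L^qH^r$ the first norm is in time.
\item The letters $\lambda,\mu,\nu$ denote dyadic numbers $1,2,4,\dots$. The Littlewood--Paley projection $P_\lambda$ has symbol supported in $\frac\lambda2\le|\xi|\le2\lambda$, or in $|\xi|\le2$ if $\lambda=1$. We set
\[
\|f\|_{X^r}^2=\sum_\lambda\lambda^{2r}\|P_\lambda f\|^2_{L^\infty L^2}.
\]
If $f\in X^r$ and each $P_\lambda f$ is continuous in time with values in $L^2$, then $f$ is continuous with values in $H^r$.
\item Given $s\in(\frac74,2]$, we put $\delta=\frac12(s-\frac74)$ and
\[
m(t)=1+\|\bU(t)\|_{C^{1+\delta}}.
\]
\item Implicit constants depend on $s,\gamma$ and the number $M_0$ below. Any further dependence is shown by a subscript. The relation $a\simeq b$ means that $a=Cb$ with $C$ between two positive constants, so it also records the sign.
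\item Solutions are called smooth if they are smooth in time with values in every $H^k$.
\end{itemize}

\subsection{Statement of the result}
\begin{definition}
The specific vorticity is $w=\e^{-\rho}\curl\bv$. As in \cite{ST} and \cite[Sections 5 and 7]{Z}, the wave operator of the acoustic metric $g$ is
\[
\square_g=g^{\alpha\beta}\partial_\alpha\partial_\beta=-\partial_t^2-2\bv\cdot\nabla\partial_t+g^{ij}\partial_i\partial_j,\qquad g^{ij}=c^2\delta^{ij}-v^iv^j.
\]
\end{definition}

\begin{theorem}\label{main}
Let $\frac74<s\le2$ and $M_0>0$. There is $T=T(s,\gamma,M_0)>0$ such that the following holds whenever
\begin{equation}\label{data}
\|\bU_0\|_{H^s}+\|w_0\|_{H^{3/2}}\le M_0.
\end{equation}
\begin{enumerate}
\item The problem \eqref{E} has a unique solution with
\[
\bU\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\qquad d\bU\in L^4([0,T];L^\infty).
\]
\item If also $\nabla w_0\in L^8$ and $w_0\in H^\sigma$, where $\frac32\le\sigma\le s-\frac14$, then
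\[
w\in C([0,T];H^\sigma)\cap C^1([0,T];H^{\sigma-1}),\qquad \nabla w\in C([0,T];L^8).
\]
\item Let $1\le r\le s+1$ and $t_0\in[0,T]$. Let $f_0\in H^r$, $f_1\in H^{r-1}$, $B\in L^1H^{r-1}$ and $\Theta\in C([0,T];H^{r-1})\cap L^1H^r$, and let $\mathcal D$ be the sum of their norms. Then
\begin{equation}\label{lin}
\square_gf=\bT\Theta+B,\qquad (f,\partial_tf)|_{t=t_0}=(f_0,f_1)
\end{equation}
has a solution $f\in C([0,T];H^r)\cap C^1([0,T];H^{r-1})$ with
\begin{align}
\|f\|_{L^\infty H^r}+\|\partial_tf\|_{L^\infty H^{r-1}}&\lesssim\mathcal D,\label{linE}\\
\|\langle\nabla\rangle^af\|_{L^4L^\infty}+\|\langle\nabla\rangle^{a-1}df\|_{L^4L^\infty}&\lesssim_\epsilon\mathcal D,\qquad a\le r-\tfrac34-\epsilon,\quad\epsilon>0.\label{linS}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $\sigma=\frac32$ contains \cite[Theorem 1.3]{Z}, where \eqref{linS} is stated for $s-\frac34\le r\le\frac{11}4$ and $a<r-(s-1)$. The case $\sigma=s_0-\frac14$ is \cite[Theorem 1.2]{Z}. The pointwise bounds on the data assumed there follow from \eqref{data}.
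\item Equation \eqref{lin} makes $\partial_tf+\Theta$ continuous in time. So the continuity of $\Theta$, which we have made explicit, is implicit in the conclusion $f\in C^1$ of \cite{Z}.
\item We use textbook facts from Fourier analysis and real analysis, see for instance \cite{BCD}. Beyond these and linear theory with smooth coefficients, we quote two classical results: the continuation criterion \eqref{cont} and the decay estimate \eqref{flat} for the flat wave equation.
\end{enumerate}
\end{remark}

\subsection{Outline of the paper}
Section \ref{s:en} contains the energy estimates. Section \ref{s:red} reduces Theorem \ref{main} to an estimate at a single frequency, Proposition \ref{dyadic}. Section \ref{s:geo} describes the light cones and Section \ref{s:max} estimates their overlap. Proposition \ref{dyadic} is proved in Section \ref{s:str}.

\section{Structures and energy estimates}\label{s:en}
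\subsection{Good formulations}
We write \eqref{E} as $\partial_t\bU+\cA^j(\bU)\partial_j\bU=0$. This system is symmetrized by $\operatorname{diag}(c^2,1,1)$. By \cite[Chapter 2]{M}, data in $\bigcap_kH^k$ give a smooth solution on a maximal interval $[0,T^*)$, and
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|\bU\|_\infty+\int_0^{T^*}\|d\bU\|_\infty\,dt=\infty.
\end{equation}
Taking the curl and the divergence of the equation for $\bv$ gives the wave-transport structure of \cite{LS}:
\begin{equation}\label{wt}
\bT w=0,\qquad\square_g\rho=-(c^2+2cc')|\nabla\rho|^2-\partial_iv^j\partial_jv^i.
\end{equation}

\begin{definition}
A smooth solution on $[0,T]$ is \emph{admissible} if its data satisfy \eqref{data} and
\[
T\le T_0,\qquad\int_0^Tm^2\,dt\le1.
\]
Here $T_0=T_0(s,\gamma,M_0)\le1$ is a small constant, which will be decreased finitely many times.
\end{definition}

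For an admissible solution $\int_0^Tm\,dt\le T^{\frac12}$. Integrating \eqref{E} along particle paths, first for $\rho$ and then for $\bv$, we get $|\bU|\lesssim1$, $c\simeq1$ and $|d\bU|\lesssim m$. Let $Y(t,\cdot)$ be the inverse of the flow of $\bv$, so that $\bT Y=0$ and $Y(0,x)=x$. Then
\begin{equation}\label{lag}
w=w_0\circ Y,\qquad|\nabla Y-\mathrm{Id}|\lesssim T^{\frac12}.
\end{equation}

\subsection{Commutator and product estimates}
Recall that for $b>1$ multiplication by an element of $H^b(\R^2)$ preserves $H^\sigma$, $|\sigma|\le b$. Recall also the Moser estimates in $H^s$ and $C^{1+\delta}$ for smooth functions of a bounded $\bU$. One commutator estimate will serve for all the equations.

\begin{lemma}\label{comm}
Uniformly for $0\le\sigma\le2$,
\[
\big\|\lambda^\sigma[P_\lambda,a]\nabla h\big\|_{\ell^2_\lambda L^2}\lesssim\|a\|_{C^{1+\delta}}\|h\|_{H^\sigma}+\big\|\nu^\sigma P_\nu a\,\nabla P_{\le4\nu}h\big\|_{\ell^2_\nu L^2}.
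\]
\end{lemma}
\begin{proof}
The commutator equals
\[
\sum_\mu[P_\lambda,P_{\le\mu/8}a]\nabla P_\mu h-\sum_\mu P_{>\mu/8}a\,\nabla P_\lambda P_\mu h+P_\lambda\sum_\nu P_\nu a\,\nabla P_{\le4\nu}h.
\]
In the first two sums only $\mu\simeq\lambda$ contributes, and each term is $O(\|a\|_{C^1}\|P_\mu h\|_2)$ in $L^2$. The $\nu$-th term of the third sum has frequency $O(\nu)$. If $\sigma\ge1$, this bounds the $H^\sigma$ norm of the sum by the last norm in the statement. If $\sigma\le1$, the $\nu$-th term is $O(\nu^{-\delta}\|a\|_{C^{1+\delta}}\|h\|_{H^\sigma})$ in $H^\sigma$, and we add these bounds.
\end{proof}

\subsection{Energy estimates}
\begin{lemma}\label{energy}
An admissible solution satisfies $\|\bU\|_{X^s}\lesssim1$ and
\[
\|w\|_{X^\sigma}\lesssim\|w_0\|_{H^\sigma}+\|\nabla w_0\|_8,\qquad\tfrac32\le\sigma\le s-\tfrac14.
\]
\end{lemma}
\begin{proof}
The $L^2$ estimate for the symmetrized system gives
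\[
\|P_\lambda\bU\|_{L^\infty L^2}\lesssim\|P_\lambda\bU_0\|_2+\|[P_\lambda,\cA^j]\partial_j\bU\|_{L^1L^2}.
\]
Apply Lemma \ref{comm} with $a=\cA^j(\bU)-\cA^j(0)$. Both terms on its right side are $O(m\|\bU\|_{H^s})$. Hence $\|\bU\|_{X^s}\lesssim M_0+T^{\frac12}\|\bU\|_{X^s}$, and the last term is absorbed.

Argue in the same way for $\bT w=0$, with $a=\bv$. By the H\"older and Bernstein inequalities, the last term in Lemma \ref{comm} is now $O(\|\bv\|_{H^{\sigma+1/4}}\|\nabla w\|_8)$, with $P_\nu\bv$ placed in $L^{\frac83}$. Finally $\|\nabla w\|_8\lesssim\|\nabla w_0\|_8$ by \eqref{lag}.
\end{proof}

\subsection{Uniqueness of the solution}
Let $\bU,\bU'\in C([0,T];H^s)$ be solutions with derivatives in $L^1L^\infty$. Their difference solves the linear system with coefficients $\cA^j(\bU)$ and a source of size $O(|\nabla\bU'||\bU-\bU'|)$. Therefore
\begin{equation}\label{diff}
\|\bU-\bU'\|_{L^\infty L^2}\le C\|\bU_0-\bU_0'\|_2,
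\end{equation}
where $C$ depends on the sup norms of the solutions and the $L^1L^\infty$ norms of their derivatives. This gives the uniqueness in Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}\label{s:red}
\subsection{A reduction to smooth initial data}
With $h=\partial_tf+\Theta$, equation \eqref{lin} becomes
\begin{equation}\label{sys}
\partial_tf-h=-\Theta,\qquad\partial_th+2\bv\cdot\nabla h-g^{ij}\partial_i\partial_jf=\bv\cdot\nabla\Theta-B.
\end{equation}

\begin{proposition}\label{smooth}
There is $T=T(s,\gamma,M_0)>0$ such that smooth data satisfying \eqref{data} give an admissible solution on $[0,T]$, with $\|m\|_{L^4(0,T)}\lesssim1$.
\end{proposition}

\begin{proposition}\label{linear}
Let $\bU$ be admissible and $1\le r\le s+1$. If $f,\Theta,B$ are smooth and satisfy \eqref{lin}, then for every $\epsilon>0$
\begin{equation}\label{linP}
\|f\|_{X^r}+\|h\|_{X^{r-1}}\lesssim\mathcal D,\qquad\|P_\lambda df\|_{L^4L^\infty}\lesssim_\epsilon\lambda^{\frac74-r+\epsilon}\mathcal D.
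\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{smooth} and \ref{linear}]
Let $\bU_0^k=P_{\le2^k}\bU_0$. Its specific vorticity is
\[
w_0^k=\e^{-\rho_0^k}P_{\le2^k}(\e^{\rho_0}w_0),
\]
so \eqref{data} holds uniformly in $k$ with a larger $M_0$. Under the hypotheses of (2), $\|w_0^k\|_{H^\sigma}$ and $\|\nabla w_0^k\|_8$ are bounded as well, because $\nabla\rho_0\in H^{\frac34}\subset L^8$.

The solutions $\bU^k$ exist on a common interval $[0,T]$ and are bounded in $X^s\cap L^4C^{1+\delta}$. By \eqref{diff} and interpolation they converge in $C([0,T];H^{\frac32})$. The limit $\bU$ solves \eqref{E} and lies in $X^s\cap L^4C^{1+\delta}$. It is thus continuous in $H^s$, and \eqref{E} gives the rest of (1).

In case (2), $w^k\to w$ in $C([0,T];L^2)$ and $w\in X^\sigma$ by Lemma \ref{energy}. So $w$ is continuous in $H^\sigma$, and $\partial_tw=-\bv\cdot\nabla w$ is continuous in $H^{\sigma-1}$. Since $\bv\in L^4C^{1+\delta}$, \eqref{lag} still holds and $\nabla Y$ is continuous in $(t,x)$. The formula $\nabla w=(\nabla Y)^{\mathrm T}(\nabla w_0)\circ Y$ gives continuity in $L^8$, as one sees by approximating $\nabla w_0$ with continuous functions of compact support.

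For (3), approximate $f_0,f_1,\Theta,B$ in their norms by smooth functions and solve \eqref{sys} with the coefficients of $\bU^k$. A subsequence of the solutions has a weak-$*$ limit $(f,h)$, which satisfies \eqref{linP}. The coefficients converge as multipliers on $H^{-1}$. Hence $(f,h)$ satisfies \eqref{sys}, integrated from $t_0$, with the prescribed data. It is then continuous in $H^{-1}$, and so in $H^r\times H^{r-1}$ by \eqref{linP}. Estimate \eqref{linE} follows. For \eqref{linS}, use \eqref{linP} with $\epsilon/2$, sum over $\lambda$, and bound $P_1f$ by Bernstein's inequality.
\end{proof}

\subsection{A bootstrap argument}
\begin{proof}[Proof of Proposition \ref{smooth} from Proposition \ref{linear}]
Suppose that the solution is admissible on $[0,T]$. By \eqref{wt} and Lemma \ref{energy},
\[
\|\square_g\rho\|_{H^{s-1}}\lesssim\|\nabla\bU\|_\infty\|\nabla\bU\|_{H^{s-1}}\lesssim m.
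\]
Proposition \ref{linear} with $r=s$ and $\epsilon=\delta/2$ gives $\|d\rho\|_{L^4C^\delta}\lesssim1$. As $\bU$ is bounded in $H^s\subset C^\delta$, the same bound holds for $\dv\bv=-\bT\rho$. Moreover $\curl\bv=\e^\rho\,(w_0\circ Y)$ is bounded in $C^\delta$, since $H^{\frac32}\subset C^\delta$. The elliptic estimate
\[
\|\bv\|_{C^{1+\delta}}\lesssim\|\bv\|_\infty+\|\dv\bv\|_{C^\delta}+\|\curl\bv\|_{C^\delta}
\]
now shows that $\|m\|_{L^4(0,T)}\lesssim1$. Thus $\int_0^Tm^2\,dt\lesssim T^{\frac12}$, and this integral is at most $\frac12$ if $T$ is below a fixed constant. By continuity and \eqref{cont}, the solution exists and is admissible up to that time.
\end{proof}

\subsection{A reduction to a single frequency}\label{s:dy}
\begin{proposition}\label{dyadic}
Let $\bU$ be admissible, and let $\phi$ be smooth with spatial frequencies in the support of $P_\lambda$. Then for every $\epsilon>0$
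\begin{equation}\label{dy}
\|d\phi\|_{L^4L^\infty}\lesssim_\epsilon\lambda^{\frac34+\epsilon}\big(\|d\phi\|_{L^\infty L^2}+\|\square_g\phi\|_{L^1L^2}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{linear} from Proposition \ref{dyadic}]
First let $\Theta=0$, and set
\[
N=\int_0^T\big\|\lambda^{r-1}\square_gP_\lambda f\big\|_{\ell^2_\lambda L^2}\,dt.
\]
The basic energy inequality for $P_\lambda f$, obtained with the multiplier $\bT P_\lambda f$, and \eqref{dy} give
\begin{equation}\label{N}
\begin{split}
\|f\|_{X^r}+\|\partial_tf\|_{X^{r-1}}&\lesssim\mathcal D+N,\\
\|P_\lambda df\|_{L^4L^\infty}&\lesssim_\epsilon\lambda^{\frac74-r+\epsilon}(\mathcal D+N).
\end{split}
\end{equation}
We have $\square_gP_\lambda f=P_\lambda B-[P_\lambda,g^{\alpha\beta}]\partial_\alpha\partial_\beta f$. Since $g^{00}=-1$, the commutator is a sum of terms $[P_\lambda,a]\nabla df$ with $\|a\|_{H^s}\lesssim1$ and $\|a\|_{C^{1+\delta}}\lesssim m$. As $r-1\le s$,
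\[
\nu^{r-1}\|P_\nu a\,\nabla P_{\le4\nu}df\|_2\lesssim\nu^s\|P_\nu a\|_2\sum_\mu\mu^{r-s}\|P_\mu df\|_\infty.
\]
Lemma \ref{comm}, followed by \eqref{N} with $\epsilon=\delta$, yields
\[
N\lesssim\mathcal D+\int_0^T\Big(m\|df\|_{H^{r-1}}+\sum_\mu\mu^{r-s}\|P_\mu df\|_\infty\Big)dt\lesssim\mathcal D+T^{\frac12}(\mathcal D+N).
\]
Hence $N\lesssim\mathcal D$, and \eqref{N} becomes \eqref{linP}.

For general $\Theta$, the right side of \eqref{sys} is $O(\mathcal D)$ in $L^1(H^r\times H^{r-1})$. The homogeneous system has just been treated, with any initial time. Duhamel's formula therefore gives \eqref{linP} with $(h,\nabla f)$ in place of $df$. It remains to note that $\partial_tf=h-\Theta$ and
\[
\|P_\lambda\Theta\|_{L^4L^\infty}\lesssim\lambda\|P_\lambda\Theta\|_{L^\infty L^2}^{\frac34}\|P_\lambda\Theta\|_{L^1L^2}^{\frac14}\lesssim\lambda^{\frac74-r}\mathcal D.\qedhere
\]
\end{proof}

The rest of the paper proves Proposition \ref{dyadic}. We fix an admissible solution, $0<\epsilon\le\frac12$ and $\lambda$. We may take $\lambda$ large, because otherwise \eqref{dy} is Bernstein's inequality.

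\section{The geometry of light cones}\label{s:geo}
\subsection{Rays and the decomposition of curvature}
Let $\zeta\ge0$ be smooth, supported in the unit disc and of integral one, and let $\zeta_\lambda=\lambda^2\zeta(\lambda\,\cdot)$. Define
\begin{gather*}
\bar\bU=(\bar\rho,\bar\bv)=\zeta_\lambda*\bU,\qquad\bar c=c(\bar\rho),\qquad\bar\Omega=\curl\bar\bv,\\
\bar\bT=\partial_t+\bar\bv\cdot\nabla,\qquad\bar\square=-\bar\bT^2+\bar c^2\Delta.
\end{gather*}
Then $|d\bar\bU|\lesssim m$ and $|\bar\bU-\bU|\lesssim\min(\lambda^{-1}m,\lambda^{-\frac12})$. Since $g^{00}=-1$, the function $\phi$ of Proposition \ref{dyadic} satisfies
\begin{equation}\label{boxes}
\|\bar\square\phi-\square_g\phi\|_2\lesssim m\|d\phi\|_2.
\end{equation}

A \emph{ray} is a trajectory $(z(t),\xi(t))$ of the Hamiltonian $\bar\bv\cdot\xi+\bar c|\xi|$. Write $\xi=|\xi|n$, with $n=(\cos\theta,\sin\theta)$, and put $e=(-\sin\theta,\cos\theta)$. We use the abbreviations $\partial_e=e^i\partial_i$, $\partial_e^2=e^ie^j\partial_i\partial_j$, and likewise for $n$. Hamilton's equations read
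\begin{equation}\label{ray}
\dot z=\bar\bv+\bar cn,\qquad\dot\theta=-(n\cdot\partial_e\bar\bv+\partial_e\bar c),\qquad\frac d{dt}\log|\xi|=O(m).
\end{equation}
The Hamiltonian is homogeneous of degree one in $\xi$. Differentiating in $t$ therefore shows that, for any family of rays depending smoothly on a parameter $\alpha$,
\begin{equation}\label{contact}
\xi\cdot\partial_\alpha z\ \text{ is constant along each ray.}
\end{equation}

\begin{lemma}\label{curv}
Along every ray there is a function $q=O(m)$ such that
\[
\mathcal K:=n\cdot\partial_e^2\bar\bv+\partial_e^2\bar c=\dot q-\partial_e\bar\Omega+O(m^2).
\]
\end{lemma}
\begin{proof}
Let $a=\cA^j(\bU)$, $\bar a=\cA^j(\bar\bU)$ and $F=\partial_i\bU$. At a point $x$, the Friedrichs commutator $\zeta_\lambda*(a\,\partial_jF)-\bar a\,\partial_j(\zeta_\lambda*F)$ equals
\[
\int\partial_j\zeta_\lambda(x-y)\big(a(y)-\bar a(x)\big)F(y)\,dy-\zeta_\lambda*(\partial_ja\,F)=O(m^2).
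\]
So differentiating and mollifying \eqref{E} gives
\[
\bar\bT\partial_i\bar\rho=-\partial_i\dv\bar\bv+O(m^2),\qquad\bar\bT\partial_i\bar\bv=-\bar c^2\nabla\partial_i\bar\rho+O(m^2).
\]
For the rest of this proof we omit the bars and write $\equiv$ for equality up to $O(m^2)$. Along the ray $\frac d{dt}=\bT+c\,\partial_n$, and the derivatives of $n,e,c,c'$ are $O(m)$. With $D=\dv\bv+c\,\partial_n\rho$ we find
\begin{align*}
\dot D&\equiv-c^2\Delta\rho+c\,\partial_n\dv\bv-c\,\partial_n\dv\bv+c^2\partial_n^2\rho=-c^2\partial_e^2\rho,\\
\frac d{dt}(e\cdot\partial_e\bv)&\equiv-c^2\partial_e^2\rho+c\,e\cdot\partial_n\partial_e\bv\equiv\dot D+c\,n\cdot\partial_e^2\bv+c\,\partial_e\Omega.
\end{align*}
The last step uses $\Omega=e\cdot\partial_n\bv-n\cdot\partial_e\bv$. Since $\partial_e^2c\equiv c'\partial_e^2\rho$, we can take $q=c^{-1}(e\cdot\partial_e\bv-D)-c'c^{-2}D$.
\end{proof}

\subsection{The vorticity along a ray}
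\begin{lemma}\label{vort}
Along every ray, $\int_0^T|\nabla\bar\Omega(t,z(t))|\,dt\lesssim_\epsilon\lambda^\epsilon$.
\end{lemma}
\begin{proof}
Let $y(t)=Y(t,z(t))$. Since $\bar\Omega=\zeta_\lambda*(\e^\rho w)$ and $|w\nabla\rho|\lesssim m^2$, \eqref{lag} gives
\[
|\nabla\bar\Omega(t,z(t))|\lesssim m^2+\lambda^2\int_{|x-y(t)|\le C/\lambda}|\nabla w_0|\,dx.
\]
Choose orthonormal coordinates whose first axis is $n(0)$. We have $\dot y=\nabla Y\,(\bar cn+\bar\bv-\bv)$ and $n=n(0)+O(T^{\frac12})$. Hence $\dot y_1\simeq1$, because $T_0$ is small and $\lambda$ is large.

Let $G(x_1)=\|\nabla w_0(x_1,\cdot)\|_{L^{1/\epsilon}(\R)}$. The embedding $H^{\frac12}(\R)\subset L^{1/\epsilon}(\R)$ gives $\|G\|_{L^2(\R)}\lesssim_\epsilon\|w_0\|_{H^{3/2}}$. By H\"older's inequality in $x_2$, the time integral of the last term above is at most a constant times
\[
\lambda^{1+\epsilon}\int_0^T\int_{|x_1-y_1(t)|\le C/\lambda}G(x_1)\,dx_1\,dt.
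\]
Here $x_1$ stays in an interval of length $O(1)$, and each $x_1$ occurs for a set of times of measure $O(\lambda^{-1})$. So this is $O(\lambda^\epsilon\|G\|_{L^2})$.
\end{proof}

\subsection{Jacobi fields}
Let $H=C_\epsilon\lambda^\epsilon\ge1$ be an upper bound for $\int_0^T(|\nabla\bar\Omega|+m^2)\,dt$ along all rays. Let $\eta>0$ be a small constant, to be fixed in Section \ref{s:str}. We now work on an interval
\begin{equation}\label{I}
I=[t_-,t_+]\subset[0,T],\qquad|I|\le\eta^2/H.
\end{equation}
Put $m_*=H+\mathcal M(m\mathbf 1_I)$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal function. Then $m\le m_*$ on $I$. Since $\mathcal M$ is bounded on $L^2$,
\begin{equation}\label{mstar}
\int_Im\,dt\le\eta,\qquad\int_Im_*\,dt\lesssim\eta.
\end{equation}
The implicit constants below do not depend on $\epsilon,\eta,\lambda$ or $I$.

\begin{lemma}\label{jacobi}
Consider the rays passing through one point at a time $t_0\in I$, parametrized by $\omega=\theta(t_0)$. On $I$ we have $\theta=\omega+O(\eta)$ and $\partial_\omega z=Je$, where
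\[
J\simeq t-t_0,\qquad\bar c\,\frac{\partial_\omega\theta}J=\frac1{t-t_0}+O(m_*(t))\quad(t\ne t_0).
\]
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{ray} and \eqref{contact}. Let $\vartheta=\partial_\omega\theta$. Differentiating \eqref{ray} in $\omega$, we get
\[
\dot J=\bar c\vartheta+O(m)J,\qquad\dot\vartheta=-\mathcal KJ+O(m)\vartheta.
\]
By Lemma \ref{curv}, the function $Z=\vartheta+qJ$ satisfies
\[
\dot J=\bar cZ+O(m)J,\qquad\dot Z=O(|\nabla\bar\Omega|+m^2)J+O(m)Z,
\]
with $J(t_0)=0$ and $Z(t_0)=1$. Set
\[
b(t)=\Big|\int_{t_0}^tm\Big|+H|t-t_0|\le\min\big(2\eta,\ |t-t_0|\,m_*(t)\big),
\]
and let $Z^*=\max_I|Z|$. The first equation gives $|J|\lesssim|t-t_0|Z^*$, and then the second gives $|Z-1|\lesssim bZ^*$. Thus $Z^*\le2$ and $Z=1+O(b)$. Between $t_0$ and $t$, $\bar c$ changes by $O(b)$ along the ray. The first equation now gives $J=\bar c\,(t-t_0)(1+O(b))$. The lemma follows from $\vartheta/J=Z/J-q$.
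\end{proof}

\subsection{The optical function}
An \emph{axis} is an integral curve $X(t)$, $t\in I$, of $\bar\bv$. For $u\in I$ and $\omega\in\R/2\pi\mathbb Z$, let $z(t;u,\omega)$ be the ray with
\[
z=X(u),\qquad\theta=\omega,\qquad|\xi|=1/\bar c\qquad\text{at time }t=u.
\]

\begin{lemma}\label{optical}
For each $t\in[t_-,t_+)$, the map $(u,\omega)\mapsto z(t;u,\omega)$ is a diffeomorphism from $(t,t_+]\times\R/2\pi\mathbb Z$ onto $D_t\setminus\{X(t)\}$, where $D_t$ is a closed star-shaped neighborhood of $X(t)$. Regard $u,\omega,\theta,n,\xi$ as functions of $(t,x)$, and put $R=u-t$ and $\beta=\bar c|\xi|$. Then $dx\simeq R\,du\,d\omega$, and
\begin{gather}
\bar c(t,X(t))\,R=(1+O(\eta))\,|x-X(t)|,\label{o1}\\
\bar\bT u=\beta,\qquad\bar c\,\nabla u=-\beta n,\qquad|\beta-1|\lesssim\min(\eta,Rm_*),\label{o2}\\
\bar\square u=R^{-1}+O(m_*).\label{o3}
\end{gather}
\end{lemma}
\begin{proof}
Along a ray, $\dot\beta=O(m)\beta$, and $\beta=1$ on the axis. This gives the bound for $\beta-1$. Differentiating $z(u;u,\omega)=X(u)$ shows that $\partial_uz=-\bar cn$ at $t=u$. So by \eqref{contact} and Lemma \ref{jacobi},
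\begin{equation}\label{frame}
\xi\cdot\partial_uz=-1,\qquad\partial_\omega z=Je,\qquad J\simeq-(u-t).
\end{equation}
In particular the Jacobian has absolute value $|J|/|\xi|\simeq u-t$.

The vector $y=z-X$ satisfies $\dot y=\bar cn+O(m|y|)$ and vanishes at time $u$. By \eqref{mstar},
\[
y=-\bar c(t,X(t))\,(u-t)\,(n+O(\eta)).
\]
This proves \eqref{o1}. Together with \eqref{frame} it shows that $\arg y=\omega+\pi+O(\eta)$ is strictly increasing in $\omega$. Hence, for fixed $t$ and $u$, the curve $\omega\mapsto z$ is a graph in polar coordinates around $X(t)$, with outer normal $-n$. Since $-n\cdot\partial_uz>0$, this graph moves strictly outward as $u$ increases. It shrinks to $X(t)$ as $u\downarrow t$. So the map is a diffeomorphism.

By \eqref{frame}, $\nabla u=-\xi$. As $u$ is constant along rays, $(\bar\bT+\bar c\,\partial_n)u=0$, and \eqref{o2} follows. Finally
\[
\bar\square u=-\bar\bT\beta-\bar c^2\dv(\beta n/\bar c)=-(\bar\bT+\bar c\,\partial_n)\beta+\beta\,\partial_n\bar c-\beta\bar c\dv n.
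\]
The first two terms on the right are $O(m)$. Since $\dv n=\partial_e\theta=\partial_\omega\theta/J$, Lemma \ref{jacobi} shows that the last is $\beta/R+O(m_*)$. Now \eqref{o2} gives \eqref{o3}.
\end{proof}

\section{Overlap estimates}\label{s:max}
Fix $t\in[t_-,t_+)$ and $\kappa>0$. For an axis $X$ and $t_0\in[t,t_+]$, consider the annulus
\[
A(X,t_0)=\{x\in D_t:\ |u(t,x)-t_0|\le\kappa\},
\]
and define
\[
M_\kappa F(t_0)=\sup_X\,(t_0-t+\kappa)^{-\frac12}\int_{A(X,t_0)}|F|\,dx.
\]
Here and below, $X$ ranges over a fixed countable family of axes whose positions are dense in $\R^2$ at one time, and hence at all times.

\begin{proposition}\label{max}
We have $\|M_\kappa F\|_{L^4(t,t_+)}\lesssim\kappa^{\frac34}\|F\|_2$.
\end{proposition}

For an interval of angles $S$ of length $\frac15$, let $A_S(X,t_0)$ be the part of $A(X,t_0)$ on which $\omega\in S$.

\begin{lemma}\label{overlap}
Let $X,X'$ be axes and $t\le t_0'<t_0\le t_+$. Put $L=t_0-t$, $L'=t_0'-t$ and $\ell=t_0-t_0'$. Then $\mathcal O=A_S(X,t_0)\cap A_S(X',t_0')$ has area
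\[
|\mathcal O|\lesssim\kappa^{\frac32}(L+\kappa)^{\frac12}(L'+\kappa)^{\frac12}\ell^{-\frac12}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{max} from Lemma \ref{overlap}]
Finitely many intervals $S$ cover the circle, so we may replace $A$ by $A_S$. By monotone convergence we may take the supremum over finitely many axes. It is then attained at a measurable choice $X_{t_0}$. Let $k_{t_0}$ be $(t_0-t+\kappa)^{-\frac12}$ times the indicator of $A_S(X_{t_0},t_0)$. For $\varphi\ge0$, Lemma \ref{overlap} and the Hardy--Littlewood--Sobolev inequality give
\[
\Big\|\int\varphi(t_0)k_{t_0}\,dt_0\Big\|_2^2\lesssim\kappa^{\frac32}\iint\frac{\varphi(t_0)\varphi(t_0')}{|t_0-t_0'|^{1/2}}\,dt_0\,dt_0'\lesssim\kappa^{\frac32}\|\varphi\|_{L^{4/3}}^2.
\]
The proposition follows by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
Primes mark the objects attached to $X'$. By Lemma \ref{optical}, $|\mathcal O|\lesssim\kappa(L'+\kappa)$, which suffices if $L'\le4\kappa$ or $\ell\le4\kappa$. So assume $L',\ell>4\kappa$. On $\mathcal O$ we then have $u-t\simeq L$, $u'-t\simeq L'$ and $u-u'\simeq\ell$.

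Rotate the coordinates so that $S=[-\frac1{10},\frac1{10}]$, and write $\Pi(x)=x_2$. All rays below have $|\theta|\le\frac12$ on $I$, so $\Pi(e)\simeq1$. By Lemma \ref{jacobi}, a family of such rays through one point at a time $t_1$ satisfies
\begin{equation}\label{twist}
\partial_\omega\Pi(z(t_2))\simeq t_2-t_1,\qquad t_2\in I.
\end{equation}
Let $x\in\mathcal O$. The ray $z(\,\cdot\,;u,\omega)$ leaves $(t,x)$ at the angle $\theta$. The ray that leaves $(t,x)$ at the angle $\theta'$ reaches $X'(u')$ at time $u'$. Integrating \eqref{twist} over the angles between $\theta$ and $\theta'$, we obtain
\begin{equation}\label{angle}
\Pi\big(X'(u')-z(u';u,\omega)\big)\simeq L'(\theta'-\theta).
\end{equation}
We split $\mathcal O$ according to the size of $|\theta-\theta'|$, at the threshold $\alpha=(\kappa\ell/LL')^{\frac12}$. Note that $L'\alpha\gtrsim\kappa$, since $L=L'+\ell$.

\emph{Case 1: $|\theta-\theta'|\le\alpha$.} Rays and axes have bounded speed, and $|u'-t_0'|\le\kappa$. So \eqref{angle} implies
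\[
\big|\Pi\big(X'(t_0')-z(t_0';u,\omega)\big)\big|\lesssim L'\alpha.
\]
For fixed $u$, \eqref{twist} confines $\omega$ to an interval of length $O(L'\alpha/\ell)$. As $dx\simeq L\,du\,d\omega$, this part of $\mathcal O$ has area $O(\kappa LL'\alpha/\ell)$.

\emph{Case 2: $|\theta-\theta'|>\alpha$.} We claim that the map $x\mapsto(u,u')$ takes each value $(a,b)$ at most three times on $\mathcal O$. The arcs $\{u=a,\ \omega\in S\}$ and $\{u'=b,\ \omega'\in S\}$ are graphs of $x_1$ over intervals of $x_2$, with slopes $-\tan\theta$ and $-\tan\theta'$. On the first arc consider
\[
G=\Pi\big(X'(b)-z(b;a,\omega)\big).
\]
By \eqref{twist}, $G$ and $x_2$ are strictly monotone in $\omega$. So $G$ is strictly monotone in $x_2$. By \eqref{angle}, the difference of the slopes at a common point of the arcs has the sign of $G$. On the interval where $G>0$, the difference of the two graphs thus has positive derivative at each of its zeros, and so it has at most one zero. The same reasoning applies where $G<0$, and $G=0$ at no more than one point. This proves the claim.

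By \eqref{o2}, the Jacobian of $x\mapsto(u,u')$ has absolute value comparable to $|\theta-\theta'|$. The image of $\mathcal O$ lies in a square of side $2\kappa$. By the area formula, this part of $\mathcal O$ has area $O(\kappa^2/\alpha)$.

With our choice of $\alpha$, both bounds are $O(\kappa^{\frac32}(LL'/\ell)^{\frac12})$.
\end{proof}

\section{Proof of Proposition \ref{dyadic}}\label{s:str}
\subsection{The flat profile}
Let $W(\tau,y)$ solve $\partial_\tau^2W=\Delta W$ on $\R^{1+2}$ with data in $C_c^\infty$. The classical decay estimate, a consequence of the Klainerman--Sobolev inequality \cite[Chapter VI]{H}, states that for $\tau\ge0$ and $|\alpha|\ge1$
\begin{equation}\label{flat}
|\partial^\alpha W|\le C_{\alpha,W}\,(1+\tau)^{-\frac12}\big(1+\big|\tau-|y|\big|\big)^{\frac12-|\alpha|}.
\end{equation}

Fix a nonzero radial function $\chi_0\ge0$ in $C_c^\infty(\{|y|<\frac14\})$, and let $\chi=\Delta\chi_0$ and $\chi_\lambda=\lambda^2\chi(\lambda\,\cdot)$. Then $\hat\chi\ne0$ for $\frac12\le|\xi|\le2$. So if $F$ has frequencies in the support of $P_\lambda$,
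\begin{equation}\label{repro}
\|F\|_\infty\lesssim\|\chi_\lambda*F\|_\infty.
\end{equation}
Let $\Psi(\tau,R)$, $R=|y|$, be the radial flat solution with data $(0,\chi)$ or $(\chi,0)$. In both cases $\Psi=0$ for $R\ge\tau+1$, and
\begin{equation}\label{Psi}
|\Psi|+|\Psi_\tau|+|\Psi_R|+R\,|\Psi_{\tau R}+\Psi_{RR}|\lesssim(1+\tau)^{-\frac12}(1+|\tau-R|)^{-\frac32}.
\end{equation}
Indeed $\Psi=\Delta W$ for a solution $W$ as in \eqref{flat}, which handles the first three terms. For the fourth, let $\Gamma=\tau\partial_\tau+R\partial_R$ and write
\[
R(\Psi_{\tau R}+\Psi_{RR})=\partial_R\Gamma\Psi-\Psi_R+(R-\tau)\Psi_{\tau R}.
\]
Here $\Gamma\Psi=\Delta(\Gamma W-2W)$, and \eqref{flat} applies to $\Gamma W$ as well.

\subsection{The kernel}
Let $I$ be as in \eqref{I}, let $C_1$ be a large constant, and let $t_-\le t_0\le t_+-C_1/\lambda$. Fix an axis $X$, and put $x_0=X(t_0)$ and $\lambda_0=\bar c(t_0,x_0)\lambda$. With $R=u-t$ as in Lemma \ref{optical}, define for $t_-\le t\le t_0$ and $x\in D_t$
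\begin{align*}
K(t,x)&=\lambda^2\,\Psi\big(\lambda_0(t_0-t),\lambda_0R\big),\\
k(t,x)&=\lambda^2\big(1+\lambda(t_0-t)\big)^{-\frac12}\big(1+\lambda|u-t_0|\big)^{-\frac32}.
\end{align*}
Extend both by zero outside $D_t$. Since $K=0$ for $u\ge t_0+1/\lambda_0$, the function $K$ is smooth away from the axis.

\begin{lemma}\label{kernel}
Away from the axis, $|K|+\lambda^{-1}|dK|\lesssim k$ and $|\bar\square K|\lesssim\lambda m_*k$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{Psi} and \eqref{o2}. For the second, we have $\bar\bT R=\beta-1$, $\bar c|\nabla R|=\beta$ and $\bar\square R=\bar\square u$. The chain rule gives
\[
\lambda^{-2}\bar\square K=\lambda_0^2\big(-\Psi_{\tau\tau}+2(\beta-1)\Psi_{\tau R}+(2\beta-1)\Psi_{RR}\big)+\lambda_0\Psi_R\,\bar\square u,
\]
where $\Psi$ and its derivatives are evaluated at $(\lambda_0(t_0-t),\lambda_0R)$. At this point the flat equation reads $\Psi_{\tau\tau}=\Psi_{RR}+\Psi_R/(\lambda_0R)$. Hence
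\[
\lambda^{-2}\bar\square K=2\lambda_0^2(\beta-1)(\Psi_{\tau R}+\Psi_{RR})+\lambda_0\Psi_R\,(\bar\square u-R^{-1}).
\]
Now use $|\beta-1|\lesssim Rm_*$, \eqref{o3} and \eqref{Psi}.
\end{proof}

Set $\mathcal N_tF(t_0)=\sup_X\int k(t,x)|F(x)|\,dx$. Splitting the integral dyadically in $1+\lambda|u-t_0|$ shows that
\[
\mathcal N_tF\lesssim\lambda^{\frac32}\sum_{j\ge0}2^{-j}M_{2^j/\lambda}F.
\]
By Proposition \ref{max}, uniformly in $t$,
\begin{equation}\label{Nt}
\|\mathcal N_tF\|_{L^4_{t_0}}\lesssim\lambda^{\frac32}\sum_{j\ge0}2^{-j}(2^j/\lambda)^{\frac34}\|F\|_2\lesssim\lambda^{\frac34}\|F\|_2.
\end{equation}

\subsection{The Strichartz estimate}
Let $\phi$ be as in Proposition \ref{dyadic}, and put $E=|d\phi|+\lambda|\phi|$, so that $\|E\|_2\lesssim\|d\phi\|_2$. The current
\[
j^0=K\bar\bT\phi-\phi\bar\bT K,\qquad j=\bar\bv j^0-\bar c^2(K\nabla\phi-\phi\nabla K)
\]
satisfies, away from the axis,
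\[
\partial_tj^0+\dv j=\phi\,\bar\square K-K\,\bar\square\phi+(\dv\bar\bv)\,j^0-\nabla(\bar c^2)\cdot(K\nabla\phi-\phi\nabla K).
\]
Integrate over $[t_-,t_0]\times\R^2$ with a thin tube around the axis removed. The current is bounded, so the flux through the tube vanishes as the tube shrinks. By Lemma \ref{kernel},
\begin{equation}\label{green}
\Big|\int j^0(t_0,x)\,dx\Big|\lesssim Q(t_0),
\end{equation}
where
\[
Q(t_0)=\mathcal N_{t_-}\big(E(t_-)\big)(t_0)+\int_{t_-}^{t_0}\mathcal N_t\big(|\bar\square\phi(t)|+m_*(t)E(t)\big)(t_0)\,dt.
\]
Minkowski's inequality, \eqref{Nt}, \eqref{boxes} and \eqref{mstar} give
\begin{equation}\label{Q}
\|Q\|_{L^4}\lesssim\lambda^{\frac34}\big(\|d\phi\|_{L^\infty L^2}+\|\square_g\phi\|_{L^1L^2}\big).
\end{equation}

It remains to evaluate the left side of \eqref{green}. All functions are now taken at time $t_0$. By \eqref{o1}, $\lambda_0R=(1+O(\eta))\lambda|x-x_0|$, and therefore
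\[
\big\|\lambda^2\chi(\lambda_0R)-\chi_\lambda(\,\cdot-x_0)\big\|_1\lesssim\eta.
\]
If $\Psi$ has data $(0,\chi)$, then $K=0$ and $\bar\bT K=-\lambda_0\lambda^2\chi(\lambda_0R)$. So \eqref{green} gives
\[
\lambda|\chi_\lambda*\phi(x_0)|\lesssim Q(t_0)+\eta\lambda\|\phi\|_\infty.
\]
If $\Psi$ has data $(\chi,0)$, then $K=\lambda^2\chi(\lambda_0R)$ and $\|\bar\bT K\|_1\lesssim\lambda$. Since $\|\nabla\phi\|_\infty\lesssim\lambda\|\phi\|_\infty$, we get
\[
|\chi_\lambda*\partial_t\phi(x_0)|\lesssim Q(t_0)+\eta\|\partial_t\phi\|_\infty+\lambda\|\phi\|_\infty.
\]
The points $x_0$ are dense. Take the supremum over them, apply \eqref{repro}, and fix $\eta$ small enough to absorb the terms that contain it. The first inequality gives $\lambda\|\phi\|_\infty\lesssim Q(t_0)$, and then the second gives
\[
\|d\phi(t_0)\|_\infty\lesssim Q(t_0),\qquad t_-\le t_0\le t_+-C_1/\lambda.
\]
The rest of $I$ has length at most $C_1/\lambda$. There Bernstein's inequality bounds $d\phi$ in $L^4L^\infty$ by $C\lambda^{\frac34}\|d\phi\|_{L^\infty L^2}$. Thus $\|d\phi\|_{L^4(I;L^\infty)}$ is bounded by the right side of \eqref{Q}.

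Finally, $[0,T]$ is covered by $O(H)=O_\epsilon(\lambda^\epsilon)$ intervals satisfying \eqref{I}. Summing over them proves \eqref{dy}. This completes the proof of Proposition \ref{dyadic}, and with it the proof of Theorem \ref{main}.\qed

\end{document}
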